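# A short proof that the Douglas–Shiffman–Zelditch constants are positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first metric-dependent term in the expected number of critical points of a random holomorphic section is a universal constant $\beta_2(m)$ times the Calabi functional. Baugher proved that $\beta_2(m)>0$ in every dimension $m$. We give a short proof, consisting of two Gaussian integrations by parts in one matrix entry and an average over a circle. It also shows that the contribution of each Morse index is positive, as conjectured by Douglas, Shiffman and Zelditch and left open by Baugher.

## 1. Introduction

Let $(L,h)$ be a positive Hermitian line bundle over a compact complex manifold $M$ of dimension $m$. Let $\rho_h$ be the scalar curvature of the Kähler form $\omega_h=\frac i2\Theta_h$, and let
$$\operatorname{Cal}(h)=\int_M\rho_h^2\,d\mathrm{Vol}_h$$
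be the Calabi functional. Give $H^0(M,L^N)$ the Gaussian measure defined by its $L^2$ inner product. For $m\le q\le 2m$, let $\mathcal N_{N,q,h}$ be the expected number of critical points of $\log\|s\|_{h^N}$ of Morse index $q$. No other indices occur.

Douglas, Shiffman and Zelditch [DSZ, Corollary 1.4] proved that
$$\mathcal N_{N,q,h}=A_qN^m+B_qN^{m-1}+\big(C_q+\beta_{2,q}(m)\operatorname{Cal}(h)\big)N^{m-2}+O(N^{m-3}).\tag{1}$$
Here $A_q,B_q,C_q$ are combinations of Chern numbers of $(M,L)$, and $\beta_{2,q}(m)$ depends only on $m$ and $q$. The coefficient for the total number of critical points is
$$\beta_2(m)=\sum_{q=m}^{2m}\beta_{2,q}(m).$$

**Previous results.** It was conjectured in [DSZ] that every $\beta_{2,q}(m)$ is positive. This was verified there by computer for $m\le5$, the case $m=5$ being due to Baugher.

Baugher [B, Theorem 1.8] then proved that $\beta_2(m)>0$ for all $m$. He starts from a $2m$-fold oscillatory integral, obtained in [DSZ] by an Itzykson–Zuber argument, and reduces it by iterated residues. He evaluates the term $q=m$ with an extension of Selberg's integral. He shows that the sum of the other terms is positive using changes of variables and six further integral identities, treating $m=1$, $m=2$ and $m\ge3$ separately. He leaves positivity for each $q$ as an open problem. I know of no other proof of his theorem, and of no solution of that problem.

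**What is new.** We give a direct proof of a stronger statement.

Let $H$ be a random complex symmetric $m\times m$ matrix with density proportional to $e^{-\operatorname{Tr}HH^*}$. Let $0\le\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $HH^*$. They are almost surely positive and distinct, because the determinant and discriminant of $HH^*$ are nonzero polynomials in the real coordinates of $H$.

**Theorem.** *Let $m\ge1$. Put $a_0=a_{m+1}=0$, and for $1\le k\le m$ define the positive number*
$$a_k=\frac{2^{m-2}}{\pi^m\binom{m+3}{4}}\;\mathbb E\Big[\lambda_k^2\,e^{-2\lambda_k}\prod_{j\ne k}|\lambda_j-\lambda_k|\Big].$$
*Then*
$$\beta_{2,m+k}(m)=a_k+a_{k+1}\qquad(0\le k\le m).$$
*In particular, $\beta_{2,q}(m)>0$ for all $m\le q\le2m$, and $\beta_2(m)=2(a_1+\dots+a_m)>0$.*

The proof treats all $m$ and $q$ at once. It needs no Itzykson–Zuber formula, residues, Selberg integrals or joint eigenvalue density, and it uses nothing from [B].

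## 2. What we use

We start from the original formula for the constants, which is proved in [DSZ] and displayed in its introduction after Conjecture 1.5. Let $x$ be a standard complex Gaussian, with density $\pi^{-1}e^{-|x|^2}$, independent of $H$. Put
$$z=H_{11},\qquad \gamma=\tfrac12|z|^4-2|z|^2+1.$$
Then, for $0\le k\le m$,
$$\beta_{2,m+k}(m)=\frac1{4\pi^m}\,\mathbb E\Big[\gamma\,\big|\det(2HH^*-|x|^2I)\big|\,\mathbf 1_{S_k}\Big],\tag{2}$$
where $S_k$ is the event that $2HH^*-|x|^2I$ has exactly $k$ negative eigenvalues. In [DSZ] this is written as a Lebesgue integral with prefactor $\frac14\pi^{-\binom{m+2}2}$. Normalizing the Gaussian measure gives (2).

Formula (2) precedes the starting formula of [B], which is derived from it in [DSZ]. The weight $\gamma$ has mean zero, and determining the sign of (2) is the problem posed in [DSZ].

The entry $z$ is a standard complex Gaussian, independent of the other entries of $H$. Write $\partial=\partial/\partial z$ for the Wirtinger derivative, so that $\partial\bar z=0$. Call a function of $H$ *tame* if it is locally Lipschitz, and it and its almost everywhere defined gradient grow at most polynomially.

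We use three textbook facts. For the last two, see [HJ].

**(a) Gaussian integration by parts.** If $f$ is tame, then $\mathbb E[\partial f]=\mathbb E[\bar zf]$. This holds because $\partial e^{-|z|^2}=-\bar ze^{-|z|^2}$ and $f$ is absolutely continuous on line segments.

**(b) Perturbation of eigenvalues.** Ordered singular values are Lipschitz functions of a matrix, so each $\lambda_k$ is tame. A simple eigenvalue $\lambda$ of a Hermitian matrix $A$ depends smoothly on $A$, and $d\lambda=v^*(dA)v$ for a unit eigenvector $v$.

**(c) Takagi's factorization.** Every complex symmetric $H$ can be written as $U\Sigma U^T$, where $U$ is unitary, $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$ and $\sigma_j=\sqrt{\lambda_j}$.

Unitary averaging was already used for this problem in [DSZ], and Takagi's factorization was used to count critical points in [G]. Baugher also integrates by parts, in the variables left after his reductions. The new observation is that, in the matrix entry $z$, the determinant has vanishing second derivative. Only a boundary term survives, and its sign is easy to find.

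## 3. Proof of the Theorem

### Step 1. Integrate out $x$

Let
$$D(H,t)=\det(HH^*-tI)=\prod_{j=1}^m(\lambda_j-t).$$
Set $\lambda_0=0$ and $\lambda_{m+1}=\infty$. Sums and products over $j$ still run over $1\le j\le m$. Define
$$G_k(H)=(-1)^k\int_{\lambda_k}^\infty D(H,t)\,e^{-2t}\,dt\quad(0\le k\le m),\qquad G_{m+1}=0.$$

The variable $t=|x|^2/2$ has density $2e^{-2t}$ on $(0,\infty)$. Up to a null set, $S_k$ is the event $\lambda_k<t<\lambda_{k+1}$. On this event $|\det(2HH^*-|x|^2I)|=2^m(-1)^kD(H,t)$. So (2) becomes
$$\beta_{2,m+k}(m)=\frac{2^{m-1}}{\pi^m}\Big(\mathbb E[\gamma G_k]+\mathbb E[\gamma G_{k+1}]\Big).\tag{3}$$

### Step 2. Differentiate twice and integrate by parts

Regard $z$ and $\bar z$ as independent variables. Since $(HH^*)_{ij}=\sum_lH_{il}\overline{H_{jl}}$, the variable $z$ occurs only in the first row of $HH^*-tI$, and only to the first power. Hence
$$\partial^2D=0.$$
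In particular, $G_0$ is a polynomial with $\partial^2G_0=0$.

Now let $1\le k\le m$, and work on the open set of full measure where the eigenvalues are distinct. Since $D(H,\lambda_k)=0$, the first derivative of $G_k$ has no boundary term:
$$\partial G_k=(-1)^k\int_{\lambda_k}^\infty(\partial D)(H,t)\,e^{-2t}\,dt.\tag{4}$$
Since $\partial^2D=0$, the second derivative has only a boundary term:
$$\partial^2G_k=(-1)^{k-1}(\partial D)(H,\lambda_k)\,e^{-2\lambda_k}\,\partial\lambda_k.$$
By the product rule, $(\partial D)(H,\lambda_k)=\partial\lambda_k\prod_{j\ne k}(\lambda_j-\lambda_k)$. Exactly $k-1$ factors of the product over $j$ are negative. Therefore
$$\partial^2G_k=w_k\,(\partial\lambda_k)^2,\qquad\text{where}\quad w_k=e^{-2\lambda_k}\prod_{j\ne k}|\lambda_j-\lambda_k|.\tag{5}$$

Both $G_k$ and the right side of (4) have the form $Q(H,\bar H,\lambda_k)e^{-2\lambda_k}$ with $Q$ a polynomial. By (b), they are tame on the whole space of symmetric matrices, including where eigenvalues collide. So, for $0\le k\le m$, we may apply (a) first to $z^2\partial G_k$ and then to $(z^2\bar z-2z)G_k$:
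$$\mathbb E[z^2\partial^2G_k]=\mathbb E\big[(z^2\bar z-2z)\,\partial G_k\big]=\mathbb E\big[(|z|^4-4|z|^2+2)\,G_k\big]=2\,\mathbb E[\gamma G_k].$$
Thus $\mathbb E[\gamma G_0]=0$, and by (5),
$$\mathbb E[\gamma G_k]=\tfrac12\,\mathbb E\big[w_k\,(z\,\partial\lambda_k)^2\big]\qquad(1\le k\le m).\tag{6}$$

### Step 3. Average over a circle

The law of $H$ is invariant under $H\mapsto VHV^T$ for every unitary $V$. Averaging over $V$ and using (c), we may take $H=U\Sigma U^T$ with $U$ Haar distributed and independent of $\Sigma$. Let $(u_1,\dots,u_m)$ be the first row of $U$. Then
$$z=\sum_j\sigma_ju_j^2.$$

The $k$th column $v$ of $U$ is a unit eigenvector of $HH^*=U\Sigma^2U^*$ for $\lambda_k$, and $H^*v=\sigma_k\bar v$. Also $\partial(HH^*)=e_1e_1^TH^*$, where $e_1$ is the first coordinate vector. So (b) gives
$$\partial\lambda_k=v^*e_1e_1^TH^*v=\sigma_k\bar u_k^{\,2}.$$
Hence $z\,\partial\lambda_k=X+Y$, where
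$$X=\lambda_k|u_k|^4,\qquad Y=\sigma_k\bar u_k^{\,2}\sum_{j\ne k}\sigma_ju_j^2.$$

Multiply the $k$th column of $U$ by $e^{i\theta}$. This preserves Haar measure, fixes $w_k$ and $X$, and multiplies $Y$ by $e^{-2i\theta}$. The mean of $(X+e^{-2i\theta}Y)^2$ over $\theta\in[0,2\pi]$ is $X^2$. So (6) becomes
$$\mathbb E[\gamma G_k]=\tfrac12\,\mathbb E[w_kX^2]=\tfrac12\,\mathbb E\big[|u_k|^8\big]\;\mathbb E[\lambda_k^2w_k]>0\qquad(1\le k\le m).\tag{7}$$
For $0\le k\le m$, at least one of $k$ and $k+1$ lies in $\{1,\dots,m\}$. Since $\mathbb E[\gamma G_0]=\mathbb E[\gamma G_{m+1}]=0$, equations (3) and (7) show that $\beta_{2,m+k}(m)>0$.

Finally, $(u_1,\dots,u_m)$ is uniform on the unit sphere of $\mathbb C^m$, so
$$\mathbb E\big[|u_k|^8\big]=\frac{4!}{m(m+1)(m+2)(m+3)}=\binom{m+3}4^{-1}.$$
Substituting (7) into (3) gives $\beta_{2,m+k}(m)=a_k+a_{k+1}$. $\qquad\blacksquare$

## 4. The geometric consequence, and two checks

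**Corollary.** *Let $h$ and $h_1$ be positively curved metrics on $L$ with $\operatorname{Cal}(h)<\operatorname{Cal}(h_1)$. Then, for all sufficiently large $N$,*
$$\mathcal N_{N,q,h}<\mathcal N_{N,q,h_1}\qquad(m\le q\le 2m).$$
*In particular, a minimizer of the Calabi functional eventually has fewer expected critical points than any given non-minimizer, both in each Morse index and in total.*

*Proof.* By (1),
$$\mathcal N_{N,q,h_1}-\mathcal N_{N,q,h}=\beta_{2,q}(m)\big(\operatorname{Cal}(h_1)-\operatorname{Cal}(h)\big)N^{m-2}+O(N^{m-3}).$$
The leading coefficient is positive by the Theorem. $\blacksquare$

The following checks of the constants are not part of the proof.

For $m=1$, the eigenvalue $\lambda_1$ has density $e^{-\lambda}$, so
$$\beta_{2,1}(1)=\beta_{2,2}(1)=\frac1{2\pi}\int_0^\infty\lambda^2e^{-3\lambda}\,d\lambda=\frac1{27\pi}.$$
This agrees with [DSZ, Theorem 1.3].

For $m=2$, the ordered eigenvalues have density $2(\lambda_2-\lambda_1)e^{-\lambda_1-\lambda_2}$ (see [G, §4]). This gives $a_1=1/(40\pi^2)$ and $a_2=47/(3240\pi^2)$, so
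$$\beta_{2,2}(2)=\frac1{40\pi^2},\qquad\beta_{2,3}(2)=\frac{16}{405\pi^2},\qquad\beta_{2,4}(2)=\frac{47}{3240\pi^2}.$$
The first value agrees with Baugher's formula $\beta_{2,m}(m)=4\,m!\big/\big(\pi^m(m+2)^3(m+3)\big)$ from [B, Lemma 1.6].
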